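\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Parity}{Parity}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
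\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Multiplicity spaces of tilting sheaves via Kac--Moody Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For any symmetrisable Kac--Moody group and any field of coefficients, we identify the Jordan--H\"older multiplicity spaces of mixed tilting sheaves on the flag variety with the hypercohomology of geometric extensions on Langlands dual Richardson varieties. The isomorphism is functorial and carries monodromy to Chern classes. This extends a theorem of Baine and Hone, who equated the dimensions for reductive groups, and answers a question of theirs. A key step is the construction of parity sheaves on opposite Schubert varieties. We also show that the ungraded multiplicity formula is false for $SO_7$ in characteristic $2$.
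\end{abstract}

\section{Introduction}

Many character problems in modular representation theory are governed by tilting sheaves on flag varieties. The flag varieties that arise are often infinite dimensional: the characters of tilting modules for a reductive group, for instance, come from the affine flag variety \cite{AMRW}. For every Kac--Moody group, modular Koszul duality describes the standard filtration of a mixed tilting sheaf through the stalks of a parity sheaf on the dual flag variety. Much less is known about its composition series.

For reductive groups, Baine and Hone \cite{BH} found the composition series in the geometry of Richardson varieties. Let $T_x$ and $L_z$ be the indecomposable tilting and simple mixed perverse sheaves with coefficients in a field $\Bbbk$ of characteristic $\ell\geq0$. They proved that $[T_x:L_z\langle i\rangle]$ is the rank of $\bH^i(\check\sE^z_x)$, where $\check\sE^z_x$ is a motivic variant of the geometric extension of \cite{HW,McN} on the dual Richardson variety $\check X^z_x$. Their proof computes the two numbers separately, and both computations use the longest element of the Weyl group. They ask in \cite[\S2.4]{BH} whether the equality comes from an isomorphism of graded modules over $\check R=\Sym(X_*(T)\otimes\Bbbk)$. They show that it does when the Richardson variety is a Schubert or opposite Schubert variety, under restrictions on the group and on $\ell$.

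We answer this question in general, and remove the hypothesis that the group is reductive. Below, $\check\sE^z_x$ is the original geometric extension of \cite{HW,McN} with coefficients in $\Bbbk$, and $P_z$ is the projective cover of $L_z$ on any finite union of Schubert varieties containing $X_x$.

\begin{thm}\label{thm:main}
Let $G$ be a symmetrisable Kac--Moody group and $\Bbbk$ a field of any characteristic. For all $z\leq x$ there is an isomorphism of graded $\check R$-modules
\[
\Hom^\bullet(P_z,T_x)\cong\bH^\bullet(\check\sE^z_x),
\]
where $\check R$ acts by monodromy on the left and by Chern classes on the right. In particular,
\[
[T_x:L_z\langle i\rangle]=\dim\bH^i(\check\sE^z_x).
\]
\end{thm}

Outside finite type, an opposite Schubert variety $X^z$ is infinite dimensional and has no Bott--Samelson resolution. The resulting lack of explicit resolutions of Richardson varieties is noted in \cite[\S4]{KSc}. The usual construction of parity sheaves \cite{JMW} is therefore unavailable. In characteristic $0$ one can use intersection cohomology sheaves, which are parity by work of Kashiwara and Tanisaki \cite{KT}. In positive characteristic the following existence statement appears to be new. The tensor product formula extends \cite[Theorem 4]{BH}.

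\begin{thm}\label{thm:tensor}
Over any field $\Bbbk$, every opposite Schubert variety $X^z$ is the support of an indecomposable parity sheaf $\sE^z$. If $z\leq x$ and $\sE_x$ is the parity sheaf on $X_x$, then $\sE^z_x\cong\sE_x\otimes\sE^z$.
\end{thm}

These new parity sheaves are the Koszul duals of projective objects, and Theorem \ref{thm:main} is a consequence of this stronger statement. Fix a finite lower set $\Omega$ in the Bruhat order. It determines a closed union $X_\Omega$ of Schubert cells, and a finite dimensional model $\check\cX$ of an open union of opposite cells for the dual group. Let $\kappa$ denote Koszul duality.

\begin{thm}\label{thm:functorial}
There is an anti-equivalence $\rho$ from projective mixed perverse sheaves on $X_\Omega$ to parity complexes for the opposite stratification of $\check\cX$, with $\rho(P_z\langle i\rangle)\cong\check\sE^z(-i)$. For $P$ projective and $M$ tilting on $X_\Omega$, there is an isomorphism
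\[
\Hom^\bullet(P,M)\cong\bH^\bullet(\kappa M\otimes\rho P),
\]
natural in both $P$ and $M$.
\end{thm}

We also obtain explicit formulas. Let ${}^\ell h_{y,x}$ and ${}^\ell g_{z,y}$ record the stalks at $y$ of $\sE_x$ and $\sE^z$, as in (\ref{eq:h}) and (\ref{eq:g}).

\begin{thm}\label{thm:formulas}
For any $\ell\geq 0$ we have
\[
\sum_i\dim\bH^i(\sE^z_x)\,v^i=\sum_{z\leq y\leq x}{}^\ell h_{y,x}(v)\;{}^\ell g_{z,y}(v^{-1}),
\qquad
\sum_i[\nabla_y:L_z\langle i\rangle]\,v^i={}^\ell\check g_{z,y}(v).
\]
Moreover, $\bH^i(\sE^z_x)=0$ unless $i\equiv|x|-|z|\pmod 2$.
\end{thm}

In finite type ${}^\ell g_{z,y}={}^\ell h_{w_0y,w_0z}$, and the first formula is \cite[Theorem 3]{BH}. Its characteristic $0$ case is in \cite{Pro,DL}, and Dyer and Lusztig anticipated the Kac--Moody version of that case \cite[\S8]{DL}.

Finally we consider ordinary perverse sheaves $\overline T_x$ and $\overline L_z$. For reductive groups in good characteristic, \cite[Theorem 1]{BH} gives $[\overline T_x:\overline L_z]=\dim\bH^\bullet(\check\sE^z_x)$. Together with work of Riche \cite{Ric}, Theorem \ref{thm:main} extends this to affine flag varieties, under explicit bounds on $\ell$. Since the graded formula holds at every prime, one might expect the same of the ungraded one. This is false.

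\begin{thm}\label{thm:counter}
Let $G=SO_7$ and $\ell=2$, and let $s_3$ be the reflection in the short simple root. For $z=s_1s_2s_1$ and $x=s_1s_2s_3s_1s_2s_1$ we have $[\overline T_x:\overline L_z]=9$, whereas $\dim\bH^\bullet(\check\sE^z_x)$ is even.
\end{thm}

To prove Theorem \ref{thm:main} we fix $z$ and sum over $x$. Both sides then become modules over the extension algebra of the parity sheaves $\check\sE_x$. This algebra is quasi-hereditary, and we show that both modules are its indecomposable tilting module labelled by $z$. For multiplicity spaces this is Ringel duality \cite{Rin}, as we explain in Section \ref{sec:algebra}. For Richardson varieties, the two filtrations of a tilting module come from a Bia{\l}ynicki-Birula decomposition. In Section \ref{ssec:argument} we use them to prove a full faithfulness theorem, in the spirit of Ginzburg's argument in \cite{Gin}. Theorems \ref{thm:main}--\ref{thm:formulas} are deduced in Sections \ref{ssec:parity}--\ref{ssec:proofs}, and Section \ref{sec:ungraded} treats ungraded multiplicities. A different Ringel duality between the two Schubert stratifications, concerning perverse sheaves, is due to Yun \cite{Yun}.

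\section{Multiplicity spaces of tilting sheaves}\label{sec:algebra}

In this section we characterise $\bigoplus_x\Hom^\bullet(P_z,T_x)$ intrinsically as a module. The arguments are standard in the theory of highest weight categories.

\subsection{Recollections on parity sheaves and Koszul duality}

Let $G\supset B\supset T$ be the complex Kac--Moody group, Borel subgroup and torus attached to a root datum. We assume that the Cartan matrix is symmetrisable, that the simple roots are linearly independent over $\Z$, and that so are the simple coroots. We also assume that each simple root and coroot remains nonzero after tensoring its lattice with $\Bbbk$. This is automatic if $\ell\neq2$, and can always be arranged by enlarging $T$, which does not change the flag variety.

Let $W$ be the Weyl group, with length function $|\cdot|$. The flag variety $X=G/B$ is the union of the Schubert cells $i_x:C_x\hookrightarrow X$, with closures $X_x$. We write $x$ also for the $T$-fixed point of $C_x$. Throughout, $\Omega\subset W$ is a finite lower set and $X_\Omega=\bigsqcup_{x\in\Omega}C_x$.

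Sheaves have coefficients in $\Bbbk$ and are taken in the classical topology. All sheaf functors are derived, $\one$ is the constant sheaf, and $(1)$ is the cohomological shift. The ordinary standard and costandard perverse sheaves are $\overline\Delta_x=i_{x!}\one(|x|)$ and $\overline\nabla_x=i_{x*}\one(|x|)$.

Consider a variety with a finite Whitney stratification by affine spaces. A constructible complex is $*$-even (resp.\ $!$-even) if its $*$-restrictions (resp.\ $!$-restrictions) to strata have no odd cohomology. It is parity if it is a sum of shifts of complexes with both properties. We use three facts from \cite[Propositions 2.6, 2.11 and Theorem 2.12]{JMW}.
\begin{itemize}
\item[(P1)] There are no nonzero morphisms of odd degree from a $*$-even to a $!$-even complex.
\item[(P2)] The restriction of an indecomposable parity complex to an open union of strata is indecomposable or zero.
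\item[(P3)] The support of an indecomposable parity complex is the closure of a stratum, and determines the complex up to shift.
\end{itemize}
Let $\sE_x$ be the self-dual indecomposable parity complex with support $X_x$. It is a summand of $\pi_*\one(|x|)$ for a Bott--Samelson resolution $\pi:X_{\underline x}\to X_x$ \cite[\S4.1]{JMW}. The $\ell$-Kazhdan--Lusztig polynomials are
\begin{equation}\label{eq:h}
{}^\ell h_{y,x}(v)=\sum_j\dim H^j((\sE_x)_y)\,v^{-|y|-j}=\sum_i\dim\Hom^i(\overline\Delta_y,\sE_x)\,v^i.
\end{equation}

The category $\Perv(X_\Omega)$ of mixed perverse sheaves is the heart of the perverse $t$-structure on $K^b\Parity(X_\Omega)$ \cite{AR2}. It is a graded highest weight category for the Bruhat order, with grading shift $\langle1\rangle$. Its simple, standard, costandard, indecomposable tilting and indecomposable projective objects are denoted $L_x,\Delta_x,\nabla_x,T_x,P_x$. For mixed sheaves we put $\Hom^\bullet(M,N)=\bigoplus_i\Hom(M,N\langle i\rangle)$. Thus $\Hom^\bullet(P_z,T_x)$ is a multiplicity space:
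\begin{equation}\label{eq:mult}
\dim\Hom^i(P_z,T_x)=[T_x:L_z\langle-i\rangle].
\end{equation}

A check denotes the corresponding object for the Langlands dual group. As in \cite{AMRW}, the dual flag variety is\footnote{Inversion identifies $\check X$ with $\check G/\check B$ and inverts the labels, so everything we prove for $X$ applies to $\check X$. This convention does not affect the numerical statements of \cite{BH}.} $\check X=\check B\backslash\check G$. Modular Koszul duality (\cite[\S5]{AMRW}, see also \cite{RV}) gives an equivalence of additive categories
\begin{equation}\label{eq:koszul}
\kappa:\Tilt(X_\Omega)\xrightarrow{\ \sim\ }\Parity(\check X_\Omega),\qquad
\kappa\circ\langle1\rangle\cong(1)\circ\kappa,\qquad\kappa(T_x)\cong\check\sE_x .
\end{equation}
It is obtained from an $\check R$-bilinear monoidal equivalence by killing one of the two actions of $\check R$, and so is linear for the other. This remaining action is by monodromy on tilting sheaves, and by Chern classes of line bundles on parity complexes.

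\subsection{The extension algebra of the parity sheaves}

All modules below are graded and finite dimensional. Let $A$ be a finite dimensional graded algebra with orthogonal idempotents $e_x$, $x\in\Omega$, of degree $0$ and sum $1$. Suppose that the modules $Ae_x$ are indecomposable and pairwise non-isomorphic up to shift. We call a family of modules $\sfD_y$, $y\in\Omega$, \emph{standard} if:
\begin{itemize}
\item[(S1)] $e_y\sfD_y=\Bbbk$ in degree $0$, and $e_w\sfD_y=0$ unless $w\geq y$;
\item[(S2)] there is a surjection $Ae_y\to\sfD_y$ whose kernel is filtered by shifts of the $\sfD_w$ with $w<y$.
\end{itemize}
Such a family is unique, since $\sfD_y$ must be the largest quotient of $Ae_y$ killed by every $e_w$ with $w\not\geq y$. Its existence makes $A$ quasi-hereditary for the reverse of the Bruhat order.

In this situation we have the following facts; see \cite{Rin} and, for gradings, \cite[\S A]{AR2}. The costandard modules $\sfN_y$ are the graded duals of the standard right modules. The space $\Hom^\bullet_A(\sfD_y,\sfN_w)$ is $\Bbbk$ if $y=w$ and zero otherwise. A module has a costandard filtration if and only if $\Ext^1$ into it from every shifted standard module vanishes. A module with both a standard and a costandard filtration is called tilting. For each $z$ there is a unique indecomposable tilting module $\sfT_z$ whose standard filtration consists of one copy of $\sfD_z$ and shifts of modules $\sfD_y$ with $y>z$. Every tilting module is a sum of shifts of the $\sfT_z$.

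Put $\sE=\bigoplus_{x\in\Omega}\sE_x$ and $E=\End^\bullet(\sE)$, and let $e_x$ be the projection to $\sE_x$.

\begin{lem}\label{lem:qh}
The algebra $E$ has standard and costandard modules
\[
\sfD_y=\Hom^\bullet(\overline\Delta_y,\sE),\qquad \sfN_y=\Hom^\bullet(\sE,\overline\nabla_y)^* .
\]
For each indecomposable $E$-module $N$ there is an $\epsilon\in\Z/2$ such that $e_xN^i=0$ unless $i\equiv|x|+\epsilon$.
\end{lem}

\begin{proof}
Condition (S1) follows from the supports of the $\sE_w$. For (S2), choose an increasing chain of open subsets of $X_y$, starting with $C_y$ and adding one cell at a time. Restrict $\sE_y$ to these subsets and extend by zero. The first term is $\overline\Delta_y$, and the successive cones are sums of shifts of $\overline\Delta_w$ with $w<y$. All these complexes have stalks in degrees congruent to $|y|$. By (P1), each functor $\Hom^\bullet(-,\sE_x)$ turns the resulting triangles into short exact sequences, which gives (S2). The Verdier dual argument shows that the $\Hom^\bullet(\sE,\overline\nabla_y)$ are the standard right modules.

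By (P1) we have $e_wE^ie_x=0$ unless $i\equiv|w|-|x|$. Hence $N$ is the direct sum of the two submodules $\bigoplus_{i\equiv|x|+\epsilon}e_xN^i$, and one of them vanishes.
\end{proof}

\subsection{Multiplicity spaces as tilting modules}

Put $\mathcal T=\bigoplus_{x\in\Omega}T_x$, and identify $\End^\bullet(\mathcal T)$ with $\check E$ using (\ref{eq:koszul}). Then $\sfR=\Hom^\bullet(-,\mathcal T)$ is a contravariant functor from $\Perv(X_\Omega)$ to $\check E$-modules.

\begin{prop}\label{prop:ringel}
The functor $\sfR$ is exact on $\Delta$-filtered objects, and $\sfR\Delta_y\cong\check\sfD_y$. It restricts to an anti-equivalence from projective objects to tilting modules, with $\sfR P_z\cong\check\sfT_z$.
\end{prop}

\begin{proof}
Exactness holds because $\Ext^{k}(N,\mathcal T\langle i\rangle)=0$ for $k>0$ and $\Delta$-filtered $N$. The modules $\sfR\Delta_y$ satisfy (S1), since $\Hom^\bullet(\Delta_y,T_w)$ counts the shifts of $\nabla_y$ in a $\nabla$-filtration of $T_w$. They satisfy (S2), since $T_y/\Delta_y$ is filtered by shifts of $\Delta_w$ with $w<y$. Hence they are the standard modules.

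A $\Delta$-filtered object $M$ has a finite coresolution $M\to T^\bullet$ by tilting objects, with $\Delta$-filtered cokernels. Then $\sfR T^\bullet$ is a projective resolution of $\sfR M$. For $\Delta$-filtered $N$, the Yoneda lemma identifies $\Hom_{\check E}(\sfR T^\bullet,\sfR N)$ with $\Hom(N,T^\bullet)$. Thus
\[
\Ext^k_{\check E}(\sfR M,\sfR N)\cong\Ext^k(N,M)\qquad(k\geq0).
\]
The case $k=0$ shows that $\sfR$ is fully faithful on $\Delta$-filtered objects, so $\sfR P_z$ is indecomposable. The case $k=1$, $M=\Delta_y\langle i\rangle$, $N=P_z$ shows that $\sfR P_z$ has a costandard filtration. Finally, $P_z$ is filtered by one copy of $\Delta_z$ and shifts of $\Delta_y$ with $y>z$. Therefore $\sfR P_z\cong\check\sfT_z$.
\end{proof}

\section{Richardson varieties and their cohomology}\label{sec:geometry}

In this section we realise $\sfT_z$ in the cohomology of Richardson varieties. We work with $G$ rather than $\check G$ until Section \ref{ssec:proofs}.

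\subsection{Recollections on Kac--Moody Richardson varieties}

We use Kashiwara's thick flag scheme $\mathbf X$; see \cite{Kas,KT,Kum}. It is a separated scheme containing $X_\Omega$ as a closed subscheme. The completed opposite Borel subgroup $\mathbf B^-=T\ltimes\mathbf U^-$ acts on it. The orbit $\mathbf C^y$ of the point $y$ has codimension $|y|$ and closure $\bigsqcup_{w\geq y}\mathbf C^w$. The open subset $\mathbf X^\Omega=\bigsqcup_{y\in\Omega}\mathbf C^y$ contains $X_\Omega$, and is the union of the translates $y\mathbf C^{\mathrm{id}}$ with $y\in\Omega$. The action map gives isomorphisms
\begin{equation}\label{eq:chart}
(\mathbf U^-\cap y\mathbf U^-y^{-1})\times C_y\xrightarrow{\ \sim\ }y\mathbf C^{\mathrm{id}},
\end{equation}
under which $\mathbf C^y$ is the fibre over $y\in C_y$.

Let $\mathbf U^-_m\subset\mathbf U^-$ be the normal subgroup attached to the roots of height at most $-m$. For large $m$ it lies in $y\mathbf U^-y^{-1}$ for every $y\in\Omega$. By (\ref{eq:chart}), the quotient
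\[
\cX=\mathbf U^-_m\backslash\mathbf X^\Omega
\]
is then a smooth scheme covered by finitely many finite dimensional affine spaces. The inverse limit of these quotients is $\mathbf X^\Omega$, so $\cX$ is separated for large $m$ \cite[Proposition C.7]{TT}. Also $X_\Omega\to\cX$ is a closed embedding for large $m$, because the coordinate ring of $X_\Omega$ in each chart is finitely generated. We fix such an $m$.

The algebraic group $\cB^-=\mathbf B^-/\mathbf U^-_m$ acts on $\cX$. Its orbits are the opposite cells $j_y:C^y\hookrightarrow\cX$ for $y\in\Omega$, which are affine spaces of codimension $|y|$. We write $X^y$ for the closure of $C^y$, and all sheaves on opposite Schubert varieties are taken on these models. Fix a regular antidominant cocharacter $\C^\times\to T$. It acts linearly on each $C^y$ and contracts it to $y$ as $t\to0$.

The Richardson variety $X^z_x=X_x\cap X^z$ does not depend on $\Omega$ or $m$, and is empty unless $z\leq x$. For $z\leq x$ it is an irreducible normal projective variety of dimension $|x|-|z|$, in which $C_x\cap C^z$ is open and dense \cite[Proposition 6.6]{Kum}.

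Let $D_+\subset D^b_c(\cX)$ consist of the complexes supported on $X_\Omega$ and constructible along the Schubert cells. Let $D_-$ consist of the complexes constructible along the opposite cells. The latter contains
\[
\Delta^y=j_{y!}\one(-|y|),\qquad\nabla^y=j_{y*}\one(-|y|).
\]
Both stratifications are by orbits, so they are Whitney. By (\ref{eq:chart}), every $C_w$ is transverse to every $\cB^-$-orbit. Hence the singular supports of $\cA\in D_+$ and $\cF\in D_-$ meet only in the zero section. Put $(-)^\vee=\sHom(-,\one_\cX)$, which is a shift of Verdier duality. Then \cite[Proposition 5.4.14]{KS} gives natural isomorphisms
\begin{equation}\label{eq:transverse}
\sHom(\cA^\vee,\cF)\cong\cA\otimes\cF\cong\sHom(\cF^\vee,\cA).
\end{equation}
For a closed embedding $i:Z\hookrightarrow\cX$ we write $\Gamma_Z=i_*i^!$.

\begin{lem}\label{lem:transverse}
Let $\cA\in D_+$ and $\cF\in D_-$.
\begin{enumerate}
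\item Let $Z$ be a closed union of Schubert cells, $Z'$ a closed union of opposite cells, and $u$ the inclusion of $\cX\setminus Z'$. There are isomorphisms
\[
\Gamma_Z\cA\otimes\Gamma_{Z'}\cF\cong\Gamma_{Z\cap Z'}(\cA\otimes\cF),\qquad
\cA\otimes u_*u^*\cF\cong u_*u^*(\cA\otimes\cF),
\]
compatible with the adjunction maps to and from $\cA\otimes\cF$.
\item There are isomorphisms, natural in $\cA$,
\[
\bH^\bullet(\cA\otimes\Delta^y)\cong\Hom^\bullet(\overline\Delta_y,\cA),\qquad
\bH^\bullet(\cA\otimes\nabla^y)\cong\Hom^\bullet(\cA,\overline\nabla_y)^*.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\sHom(\cA^\vee,-)$ commutes with $\Gamma_{Z'}$ and $u_*u^*$, which preserve $D_-$. The functor $\sHom(\cF^\vee,-)$ commutes with $\Gamma_Z$, which preserves $D_+$. So (1) follows from (\ref{eq:transverse}).

For (2), transversality gives $j_y^!\cA\cong j_y^*\cA(-2|y|)$ \cite[Proposition 5.4.13]{KS}. This complex is locally constant along the orbits of the contracting action on $C^y$. Hence its cohomology is its stalk at $y$, and its compactly supported cohomology is its costalk at $y$ \cite[Proposition 3.7.5]{KS}. Let $\iota:\{y\}\to\cX$ be the inclusion. Since $\cA$ has compact support,
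\[
\bH^n(\cA\otimes\Delta^y)\cong\bH^{n+|y|}_c(C^y,j_y^!\cA)\cong H^{n+|y|}(\iota^!\cA)\cong\bH^{n-|y|}(C_y,i_y^!\cA)\cong\Hom^n(\overline\Delta_y,\cA).
\]
Next, $(\nabla^y)^\vee\cong\Delta^y$, so (\ref{eq:transverse}) gives $\cA\otimes\nabla^y\cong j_{y*}j_y^!\cA(|y|)\cong j_{y*}j_y^*\cA(-|y|)$. Thus
\[
\bH^n(\cA\otimes\nabla^y)\cong H^{n-|y|}(\cA_y)\cong\Hom^{-n}(\cA,\overline\nabla_y)^*.\qedhere
\]
\end{proof}

\subsection{The main geometric argument}\label{ssec:argument}

Define a functor from $D_-$ to $E$-modules by
\[
\sfM(\cF)=\bH^\bullet(\sE\otimes\cF)\cong\Hom^\bullet(\sE^\vee,\cF).
\]
It commutes with shifts and takes triangles to long exact sequences. By Lemmas \ref{lem:qh} and \ref{lem:transverse},
\begin{equation}\label{eq:standards}
\sfM(\Delta^y)\cong\sfD_y,\qquad\sfM(\nabla^y)\cong\sfN_y.
\end{equation}
We call $\cF\in D_-$ \emph{split} if, for every open union of opposite cells $u:U\hookrightarrow\cX$, the map $\sfM(u_!u^*\cF)\to\sfM(\cF)$ is injective and the map $\sfM(\cF)\to\sfM(u_*u^*\cF)$ is surjective. This property passes to shifts, sums and summands. The next proposition produces split complexes from maps whose fibres we know nothing about.

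\begin{prop}\label{prop:split}
Let $Y$ be a smooth $\cB^-$-variety and $f:Y\to\cX$ an equivariant projective morphism. Then $f_*\one_Y$ is split.
\end{prop}

\begin{proof}
Let $\pi:X_{\underline x}\to X_x$ be a Bott--Samelson resolution with $x\in\Omega$, and consider
\[
g:V=X_{\underline x}\times_\cX Y\longrightarrow\cX .
\]
This is the analogue of Brion's fibre product resolution in finite type (see \cite[\S4]{KSc}). By $B$-equivariance, the image of $d\pi$ at any point contains the tangent space to the Schubert cell through the image point. Likewise the image of $df$ contains the tangent space to the opposite cell. So $\pi$ and $f$ are transverse, and $V$ is smooth. It is also projective and carries an action of $\C^\times$. By proper base change, $\pi_*\one\otimes f_*\one\cong g_*\one$.

Put $V'=g^{-1}(U)$ and $V''=V\setminus V'$. Since $\sE_x$ is a shifted summand of $\pi_*\one$, Lemma \ref{lem:transverse}(1) reduces us to showing that $H^\bullet_c(V')\to H^\bullet(V)$ is injective and $H^\bullet(V)\to H^\bullet(V')$ is surjective. These statements are Poincar\'e dual, so we prove the first.

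Write $b(-)=\dim H^\bullet_c(-,\Bbbk)$. For a component $F$ of $V^{\C^\times}$, let $V_F$ be its attracting set. By \cite{BB}, $V_F$ is an affine space bundle over $F$, and the $V_F$ are the successive differences of a filtration of $V$ by closed subsets. In particular $b(V_F)=b(F)$. The image $g(F)$ is a single fixed point $y$, whose attracting set in $\cX$ is $C^y$, so $g(V_F)\subset C^y$. Hence $V'$ and $V''$ are unions of sets $V_F$, and
\[
b(V)\leq b(V')+b(V'')\leq\sum_Fb(F)=b(V^{\C^\times}).
\]
By Frankel's theorem \cite{Fra}, a smooth projective $\C^\times$-variety and its fixed locus have the same total Betti number over any field. So $b(V)=b(V')+b(V'')$. This forces the connecting maps $H^\bullet(V'')\to H_c^{\bullet+1}(V')$ to vanish, as required.
\end{proof}

\begin{thm}\label{thm:ff}
Let $\cF,\cG\in D_-$ be split.
\begin{enumerate}
\item The module $\sfM(\cF)$ is tilting. It has one filtration with subquotients $\sfD_y\otimes H^{\bullet+|y|}(\cF_y)$ and another with subquotients $\sfN_y\otimes H^{\bullet+|y|}((j_y^!\cF)_y)$, for $y\in\Omega$.
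\item The map $\Hom^\bullet(\cF,\cG)\to\Hom^\bullet_E(\sfM\cF,\sfM\cG)$ is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
Enumerate $\Omega=\{y_1,\dots,y_n\}$ compatibly with the Bruhat order, and let $u_k$ be the inclusion of the open set $C^{y_1}\cup\dots\cup C^{y_k}$. With $y=y_k$ we have triangles
\begin{align}
u_{k-1!}u_{k-1}^*\cF\to u_{k!}u_k^*\cF\to j_{y!}j_y^*\cF\to,\label{eq:tri1}\\
j_{y*}j_y^!\cF\to u_{k*}u_k^*\cF\to u_{k-1*}u_{k-1}^*\cF\to.\label{eq:tri2}
\end{align}
As $\cF$ is split, $\sfM$ takes the first map of (\ref{eq:tri1}) to an injection and the second map of (\ref{eq:tri2}) to a surjection. So it kills both connecting maps. As $C^y$ is an affine space, $j_y^*\cF$ and $j_y^!\cF$ are sums of shifted constant sheaves. Part (1) now follows from (\ref{eq:standards}).

Call a pair of objects of $D_-$ \emph{good} if the map in (2) is bijective for it. We first check that $(\Delta^y,\nabla^w)$ is good. Both sides vanish if $y\neq w$, and both are one dimensional if $y=w$. The cone of the canonical map $\Delta^y\to\nabla^y$ is supported on $X^y\setminus C^y$, which does not meet $X_y$. So this map induces an isomorphism $e_y\sfD_y\to e_y\sfN_y$, and is not killed by $\sfM$.

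Now let $\cF'\to\cF_0\to\cF''\xrightarrow{\delta}\cF'(1)$ be a triangle with $\sfM(\delta)=0$. Suppose $(\cF',\cG_0)$ and $(\cF'',\cG_0)$ are good. For $\phi\in\Hom^\bullet(\cF',\cG_0)$, the composite $\phi\delta\in\Hom^\bullet(\cF'',\cG_0)$ is killed by $\sfM$, and is therefore zero. Hence the sequence
\[
0\to\Hom^\bullet(\cF'',\cG_0)\to\Hom^\bullet(\cF_0,\cG_0)\to\Hom^\bullet(\cF',\cG_0)\to0
\]
is exact. It maps to the exact sequence
\[
0\to\Hom_E^\bullet(\sfM\cF'',\sfM\cG_0)\to\Hom_E^\bullet(\sfM\cF_0,\sfM\cG_0)\to\Hom_E^\bullet(\sfM\cF',\sfM\cG_0),
\]
bijectively on the outer terms. So $(\cF_0,\cG_0)$ is good. The same argument applies to a triangle in the second variable whose connecting map is killed by $\sfM$.

Induction along the triangles (\ref{eq:tri1}) now shows that $(\cF,\nabla^w)$ is good for all $w$. Induction along the triangles (\ref{eq:tri2}) for $\cG$ then shows that $(\cF,\cG)$ is good.
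\end{proof}

\subsection{Parity sheaves on opposite Schubert varieties}\label{ssec:parity}

Full faithfulness lets us transfer the parity vanishing of $E$ to the opposite stratification. By functorial resolution of singularities \cite[Theorem 3.36 and Proposition 3.9.1]{Kol}, there is a projective $\cB^-$-equivariant resolution $f:Y\to X^z$ which is an isomorphism over $C^z$. Let $\sE^z$ be the indecomposable summand of $f_*\one_Y(-|z|)$ which is nonzero on $C^z$.

\begin{prop}\label{prop:parity}
The complex $\sE^z$ is parity, and $\sfM(\sE^z)\cong\sfT_z$. The functor $\sfM$ is an equivalence from the parity complexes in $D_-$ to the tilting $E$-modules.
\end{prop}

\begin{proof}
By Proposition \ref{prop:split}, $\sE^z$ is split. By Theorem \ref{thm:ff}, $\sfM(\sE^z)$ is an indecomposable tilting module. Since $\sE^z$ is supported on $X^z$ and restricts to $\one(-|z|)$ on $C^z$, its standard filtration consists of one copy of $\sfD_z$ and shifts of $\sfD_y$ with $y>z$. Hence it is $\sfT_z$.

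As $e_z\sfT_z$ is nonzero in degree $0$, Lemma \ref{lem:qh} gives
\begin{equation}\label{eq:parity}
\bH^i(\sE_x\otimes\sE^z)=e_x\sfT_z^i=0\quad\text{unless}\quad i\equiv|x|-|z|\pmod2 .
\end{equation}
Both $e_y\sfD_y$ and $e_y\sfN_y$ are $\Bbbk$ in degree $0$. So by Theorem \ref{thm:ff}(1), $H^j((\sE^z)_y)$ and $H^j((j_y^!\sE^z)_y)$ are subquotients of $e_y\sfT_z^{j-|y|}$. By (\ref{eq:parity}) they vanish unless $j\equiv|z|$. Thus $\sE^z$ is parity.

By (P3), every parity complex in $D_-$ is a sum of shifts of the $\sE^z$. It is therefore split, and the last claim follows from Theorem \ref{thm:ff}(2).
\end{proof}

By (P3), $\sE^z$ is independent of the resolution and satisfies $(\sE^z)^\vee\cong\sE^z$. It is compatible with shrinking $\Omega$, by (P2). It is compatible with increasing $m$, since pullback along an affine space bundle is fully faithful. Hence the polynomials
\begin{equation}\label{eq:g}
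{}^\ell g_{z,y}(v)=\sum_j\dim H^j((\sE^z)_y)\,v^{|y|-j}
\end{equation}
are independent of all choices.

\subsection{The geometric extension as a tensor product}\label{ssec:tensor}

Let $Z$ be an irreducible complex variety and $g:V\to Z$ a resolution. The complex $g_*\one(\dim Z)$ has exactly one indecomposable summand with dense support. By \cite{HW,McN}, its isomorphism class does not depend on $g$. It is called the geometric extension on $Z$, and for $Z=X^z_x$ we denote it by $\sE^z_x$.

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
The first claim is contained in Proposition \ref{prop:parity}. For the second, let $f:Y\to X^z$ be the resolution above, and form $g:V=X_{\underline x}\times_\cX Y\to X^z_x$ as in Proposition \ref{prop:split}. Then $V$ is smooth and projective, and $g$ is an isomorphism over the irreducible dense open set $C_x\cap C^z$. So one component of $V$ resolves $X^z_x$, and any others map to the complement of this set. The complex $\sE_x\otimes\sE^z$ is a summand of $g_*\one(|x|-|z|)$ with dense support. It therefore suffices to prove that it is indecomposable.

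Suppose not. Its restriction to $C_x\cap C^z$ is a shifted constant sheaf of rank one, so it has a summand $\cK\neq0$ which vanishes there. Choose a point $p\in C_w\cap C^y$ with $\cK_p\neq0$ and $|w|-|y|$ maximal. Then $z\leq y\leq w\leq x$ and $(y,w)\neq(z,x)$. Consider the open subsets
\[
O_+=\bigsqcup_{w'\geq w}C_{w'}\subset X_\Omega,\qquad O_-=\bigsqcup_{y'\leq y}C^{y'}\subset\cX .
\]
By maximality, the restriction of $\cK$ to $O_+\cap O_-$ is supported on $C_w\cap C^y$. So $\Gamma_{X^y_w}\cK\to\cK$ is an isomorphism at $p$. By Lemma \ref{lem:transverse}(1), this map is a direct summand of the tensor product of
\[
\Gamma_{X_w}\sE_x\to\sE_x\qquad\text{and}\qquad\Gamma_{X^y}\sE^z\to\sE^z .
\]
Hence both of these maps are nonzero on the cohomology of the stalk at $p$.

The first says that $i_w^!\sE_x\to i_w^*\sE_x$ is nonzero on cohomology. Both complexes are sums of shifted constant sheaves, so for some $n$ the identity of $\one_{C_w}(n)$ factors through this map. As $C_w$ is closed in $O_+$, adjunction shows that $\one_{C_w}(n)$ is a summand of $\sE_x|_{O_+}$. This restriction is indecomposable by (P2), and is nonzero on $C_x$. Thus $w=x$. The same argument for $\sE^z|_{O_-}$ gives $y=z$, a contradiction.
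\end{proof}

By (\ref{eq:transverse}), the Verdier dual of $\sE_x\otimes\sE^z$ is $\sHom(\sE^z,\mathbb D\sE_x)\cong\sE_x\otimes\sE^z$. In particular,
\begin{equation}\label{eq:duality}
\dim\bH^i(\sE^z_x)=\dim\bH^{-i}(\sE^z_x).
\end{equation}

\begin{rem}
The same proof shows that $\sE^z_x$ remains indecomposable on every nonempty Zariski open subset of $X^z_x$. The motivic variant in \cite{BH} was introduced to secure this locality property. On Richardson varieties, with field coefficients, the original geometric extension already has it.
\end{rem}

\subsection{Comparing the two tilting modules}\label{ssec:proofs}

We now apply the preceding results to $\check G$, and write $\check\sfM$ for the resulting functor.

\begin{proof}[Proof of Theorem \ref{thm:functorial}]
By Propositions \ref{prop:ringel} and \ref{prop:parity}, $\rho=\check\sfM^{-1}\circ\sfR$ is an anti-equivalence from projective objects to parity complexes, and $\rho(P_z\langle i\rangle)\cong\check\sE^z(-i)$. By construction there is an isomorphism of $\check E$-modules
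\[
\Hom^\bullet(P,\mathcal T)\cong\bH^\bullet(\kappa\mathcal T\otimes\rho P),
\]
natural in $P$. Linearity over $\check E$ means that it is natural for all morphisms between shifts of the $T_x$. Every tilting object is a sum of such shifts, so it extends to the required natural isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:functorial} and \ref{thm:tensor} give
\[
\Hom^\bullet(P_z,T_x)\cong\bH^\bullet(\check\sE_x\otimes\check\sE^z)\cong\bH^\bullet(\check\sE^z_x).
\]
An element $r\in\check R$ acts on the left through its monodromy endomorphism of $T_x$. The functor $\kappa$ sends this to multiplication on $\check\sE_x$ by the characteristic class of $r$, which induces the cup product with that class on the right. So the isomorphism is $\check R$-linear, by naturality. The multiplicity formula follows from (\ref{eq:mult}) and (\ref{eq:duality}).
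\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formulas}]
We have $\bH^\bullet(\sE^z_x)=e_x\sfM(\sE^z)$. The first formula follows from the standard filtration in Theorem \ref{thm:ff}(1), together with (\ref{eq:h}) and (\ref{eq:g}). The vanishing statement is (\ref{eq:parity}).

For the second formula, count the copies of $\check\sfD_y$ generated in degree $-i$ in a standard filtration of $\check\sfT_z$. By Proposition \ref{prop:ringel} and BGG reciprocity, this number is
\[
(P_z:\Delta_y\langle-i\rangle)=[\nabla_y:L_z\langle i\rangle].
\]
By Theorem \ref{thm:ff}(1) it is $\dim H^{|y|-i}((\check\sE^z)_y)$, the coefficient of $v^i$ in ${}^\ell\check g_{z,y}$.
\end{proof}

The module structure in Theorem \ref{thm:main} has consequences that dimensions alone do not give.

\begin{cor}
Let $\ell=0$ and let $\lambda\in X_*(T)$ be regular dominant. For all $i\geq0$, monodromy gives an isomorphism $\lambda^i:\Hom^{-i}(P_z,T_x)\to\Hom^i(P_z,T_x)$.
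\end{cor}

\begin{proof}
We may assume $z\leq x$. By the decomposition theorem, $\check\sE^z_x$ is the intersection cohomology sheaf of $\check X^z_x$. Up to sign, $\lambda$ acts by an ample class, so this is the hard Lefschetz theorem.
\end{proof}

\section{Ungraded multiplicities}\label{sec:ungraded}

\subsection{Forgetting the grading}

Theorem \ref{thm:main} passes to ordinary perverse sheaves whenever the grading can be forgotten.

\begin{cor}\label{cor:ungraded}
Suppose there is an exact functor from mixed to ordinary perverse sheaves which sends each $L_z\langle i\rangle$ to $\overline L_z$ and each $T_x$ to $\overline T_x$. Then $[\overline T_x:\overline L_z]=\dim\bH^\bullet(\check\sE^z_x)$ for all $z\leq x$.
\end{cor}

\begin{proof}
Apply the functor to a composition series of $T_x$, and use Theorem \ref{thm:main}.
\end{proof}

For reductive groups in good characteristic such a functor is constructed in \cite[\S5]{AR2}, and we recover the corresponding case of \cite[Theorem 1]{BH}. Riche \cite{Ric} constructs one for \'etale $\overline{\mathbb F}_\ell$-sheaves on the affine flag variety of a reductive group.\footnote{The mixed categories in the \'etale and classical settings agree, as both are built from the diagrammatic Hecke category \cite[Part 3]{RW}.} It suffices there that $\ell$ be very good, and larger than $n$, $19$ and $31$ for factors of type $B_n$, $E_7$ and $E_8$ respectively. The ungraded formula therefore holds on these affine flag varieties.

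\subsection{A counterexample in characteristic 2}

Let $G=SO_7$ and $\ell=2$. Then $X^*(T)=\Z^3$, with simple roots $\eps_1-\eps_2$, $\eps_2-\eps_3$ and $\eps_3$. The longest element $w_0$ is central. Let $z$ and $x$ be as in Theorem \ref{thm:counter}, so that $|z|=3$ and $|x|=6$. We compute $[\overline T_x:\overline L_z]$ directly from two transverse slices in $G/B$.

\begin{lem}\label{lem:slices}
There are isomorphisms of toric varieties
\[
X_x\cap C^z\cong\C^3,\qquad X_{w_0z}\cap C^{w_0x}\cong S:=\{t^2=abc\}\subset\C^4 .
\]
In each slice, the nonempty intersections with Schubert subvarieties of $X_x$, respectively $X_{w_0z}$, are the eight torus orbit closures.
\end{lem}

\begin{proof}
By the subword criterion, $[z,x]$ has eight elements. Those of length $4$ are
\[
s_1s_2s_3s_1,\qquad s_2s_3s_1s_2,\qquad s_3s_1s_2s_1,
\]
which equal $s_\beta z$ for $\beta=\eps_1,\eps_2,\eps_3$. Those of length $5$ are
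\[
s_2s_3s_1s_2s_1,\qquad s_1s_2s_3s_2s_1,\qquad s_1s_2s_3s_1s_2,
\]
which equal $s_\beta x$ for $\beta=\eps_1-\eps_2,\ \eps_2-\eps_3,\ \eps_1+\eps_3$. The element $xz^{-1}=s_1s_2s_3$ is not a reflection. So $X^z_x$ contains exactly three $T$-stable curves through each of $z$ and $x$. Their weights are the listed roots, up to a common sign at each point.

The curves through $z$ show that $T$ acts faithfully on the normal threefold $X^z_x$, which is therefore toric with character lattice $\Z^3$. Its affine charts $X_x\cap C^z$ and $X^z\cap C_x$ have the form $\operatorname{Spec}\C[\sigma\cap\Z^3]$, where, up to sign, $\sigma$ is spanned by the first and second triple of roots respectively. The first triple is a basis. The second spans a sublattice of index $2$ and has sum $2\eps_1$, so the second chart is $S$. Translation by $w_0$ identifies it with $X_{w_0z}\cap C^{w_0x}$.

In each slice the eight intersections are distinct, irreducible, closed and $T$-stable. Hence they are all the orbit closures.
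\end{proof}

\begin{lem}\label{lem:IC}
Normalise the intersection cohomology sheaf of $S$ to be $\one$ on the smooth locus. In characteristic $2$, the Euler characteristic of its stalk is $0$ on the one dimensional orbits and $-1$ at the origin.
\end{lem}

\begin{proof}
We have $S=\C^3/K$, where $K\cong(\Z/2)^2$ is the group of diagonal sign matrices of determinant $1$. The smooth locus $S^\circ$ is the free quotient of the complement of the coordinate axes. This complement is $2$-connected, so $H^i(S^\circ)=H^i(K,\Bbbk)$ for $i\leq2$. Recall that $H^\bullet(K,\Bbbk)=\Bbbk[\xi,\eta]$, with generators in degree $1$.

Let $j:S^\circ\hookrightarrow S\setminus0$ and $k:S\setminus0\hookrightarrow S$. By Deligne's construction, the sheaf in question is $\tau_{\leq2}k_*\tau_{\leq1}j_*\one$. The one dimensional orbits are the images of the punctured axes, whose stabilisers $K_1,K_2,K_3$ are the three subgroups of order $2$. Near a point of the $r$-th such orbit, $S^\circ$ is homotopy equivalent to $\mathbb{RP}^3$, with fundamental group $K_r$. The stalk there is $H^{\leq1}(\mathbb{RP}^3)$, of Euler characteristic $0$.

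At the origin the stalk is $H^0(S^\circ)=\Bbbk$ in degree $0$ and $H^1(S^\circ)=\Bbbk^2$ in degree $1$. In degree $2$ it is the kernel of $H^2(S^\circ)\to H^0(S\setminus0,R^2j_*\one)$. Since $H^2(K_r,\Bbbk)=H^2(\mathbb{RP}^3)$, this is the kernel of the restriction map
\[
H^2(K,\Bbbk)\to\bigoplus_rH^2(K_r,\Bbbk),\qquad \alpha\xi^2+\beta\xi\eta+\gamma\eta^2\mapsto(\alpha,\ \gamma,\ \alpha+\beta+\gamma).
\]
This map is injective, so the Euler characteristic is $1-2=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $I$ be either $[z,x]$ or $[w_0x,w_0z]$, and let $o$ be its least element. By Lemma \ref{lem:slices}, $I$ is a Boolean lattice of rank $3$. For $u\leq w$ in $I$ put
\[
m_u=[\overline\Delta_u:\overline L_o]=[\overline\nabla_u:\overline L_o],\qquad p_{u,w}=(-1)^{|w|}\chi((\overline L_w)_u).
\]
Expanding $\overline L_w$ in standard objects in the Grothendieck group gives
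\begin{equation}\label{eq:euler}
\sum_{o\leq u\leq w}(-1)^{|w|-|u|}\,p_{u,w}\,m_u=\delta_{o,w}.
\end{equation}
By transversality, $p_{u,w}$ is the Euler characteristic of the stalk along $C_u\cap C^o$ of the intersection cohomology sheaf of $X_w\cap C^o$, normalised as in Lemma \ref{lem:IC}.

All orbit closures in $\C^3$ are smooth. So are the proper orbit closures in $S$, which are the coordinate planes, the axes and the origin in $\{t=0\}$. For the corresponding $w$ we have $p_{u,w}=1$ for all $u$, and (\ref{eq:euler}) gives $m_w=1$ by induction. The only remaining case is $o=w_0x$ and $w=w_0z$. There Lemma \ref{lem:IC} turns (\ref{eq:euler}) into
\[
m_w-3\cdot1+3\cdot0-(-1)=0,
\]
so $m_w=2$.

Ringel duality for ordinary perverse sheaves holds over any field \cite[\S2.3]{AR1}, following \cite{BBM}. It sends $\overline T_x$ to the projective cover of $\overline L_{w_0x}$ and $\overline\nabla_y$ to $\overline\Delta_{w_0y}$. With BGG reciprocity this gives $(\overline T_x:\overline\nabla_y)=[\overline\nabla_{w_0y}:\overline L_{w_0x}]$. Hence
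\[
[\overline T_x:\overline L_z]=\sum_{z\leq y\leq x}[\overline\nabla_{w_0y}:\overline L_{w_0x}]\,[\overline\nabla_y:\overline L_z]=2+7=9.
\]
On the other hand $|x|-|z|=3$, so $\bH^\bullet(\check\sE^z_x)$ lies in odd degrees by Theorem \ref{thm:formulas}. By (\ref{eq:duality}) its dimension is even.
\end{proof}

\begin{rem}
It follows that no functor as in Corollary \ref{cor:ungraded} exists for $SO_7$ in characteristic $2$. The example was suggested by \cite{BR,EE}, where ordinary tilting sheaves are described by $K$-theoretic rather than cohomological Soergel modules. The proof above does not use that description.
\end{rem}

\end{document}
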